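\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pZ}{\widehat{\Z}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\fa}{\mathfrak{a}}
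\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}

\title{Computing the Profinite Genus of a Polycyclic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an algorithm which takes a finite presentation of a virtually polycyclic group and lists all finitely generated residually finite groups with the same finite quotients. This makes effective the 1980 finiteness theorem of Grunewald, Pickel and Segal. The proof uses annihilators of conjugacy modules to realise every isomorphism of profinite completions as a conjugation in a single group $\GL_n(\pZ)$, and then applies an effective finiteness theorem for integral forms of an affine variety. As an application, it is decidable whether a virtually polycyclic group is profinitely rigid in the absolute sense.
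\end{abstract}
\maketitle

\section{Introduction}
How many groups share the finite quotients of a given one, and which groups are they? For a finitely generated residually finite group $\Gamma$, the answer is recorded by its \emph{profinite genus} $\mathcal{G}(\Gamma)$, the set of isomorphism classes of finitely generated residually finite groups $\Delta$ with $\hD\cong\hG$. One calls $\Gamma$ \emph{profinitely rigid in the absolute sense} if this set has one element. Rigidity already fails among virtually cyclic groups \cite{Baumslag}, and a metabelian group can have infinite genus \cite{PickelMet}. The main general result in the positive direction is due to Grunewald, Pickel and Segal \cite{GPS}, following Pickel's work on nilpotent groups \cite{PickelNil}. Together with \cite{SW}, it says that every virtually polycyclic group has finite genus.

This leaves the problem of determining the genus. It has been studied for particular families, including certain nilpotent groups of class two \cite{GSch}, torus bundle groups \cite{Nery} and crystallographic groups of dimension at most four \cite{PPW}. For arbitrary virtually polycyclic groups, Segal solved the isomorphism problem in \cite{Segal90}, and he has recently shown that isomorphism of profinite completions is decidable as well \cite{Segal26}. His algorithms allow one to enumerate the members of $\mathcal{G}(\Gamma)$, but they do not say when the last member has appeared. In particular, they cannot certify that a group is rigid. The missing quantity is a kind of class number, and \cite{Segal26} quotes the view that computing class numbers in general is ``difficult, even hopeless''. We show that the genus can always be computed.

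\begin{restatable}{theoremA}{thmGenus}\label{Thm::Genus}
There is an algorithm which, given a finite presentation of a virtually polycyclic group $\Gamma$, returns a finite list of finite presentations containing exactly one representative of each class in $\mathcal{G}(\Gamma)$, and no other groups.
\end{restatable}

\begin{restatable}{corollaryA}{corRigid}\label{Cor::Rigid}
It is decidable whether a virtually polycyclic group, given by a finite presentation, is profinitely rigid in the absolute sense.
\end{restatable}

As far as we know, both statements are new even for torsion-free nilpotent groups. The finiteness theorem of \cite{GPS} is not used in the proof, and so follows from it. Our algorithm involves exhaustive searches, and we make no claim about its running time.

The strategy comes from Wykowski's proof that the groups $\operatorname{BS}(1,n)$ are profinitely rigid \cite{Wykowski}. There, an isomorphism of completions is turned into a twisted isomorphism of conjugacy modules. Annihilators are transported along it, because they commute with completion. The twist is controlled by the solution to the support problem \cite{CS}, and the remaining ambiguity lies in an ideal class group. A general polycyclic group cannot be recovered from a conjugacy module. However, it does act faithfully on a lattice built from a \emph{power} of a suitable annihilator, and this lattice can be transported in the same way. In Section~\ref{Sec::PI} we use this to prove the following result. Here $\Gamma^m$ is the subgroup generated by all $m$-th powers, and bars denote closures in the profinite completion.

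\begin{restatable}{theoremA}{thmLinear}\label{Thm::Linear}
Given a finite presentation of a virtually polycyclic group $\Gamma$, one can compute an embedding $\Gamma\leq\GL_n(\Z)$, an integer $m\geq1$ and generators of a unipotent normal subgroup $N_\Gamma\trianglelefteq\Gamma^m$ with the following property. For every virtually polycyclic group $\Delta$ and every isomorphism $\theta\colon\hG\to\hD$, there are an embedding $\Delta\leq\GL_n(\Z)$ and a unipotent normal subgroup $N_\Delta\trianglelefteq\Delta^m$ such that:
\begin{enumerate}
\item $\hG$ and $\hD$ embed in $\GL_n(\pZ)$, and $\theta$ is conjugation by some $\gamma\in\GL_n(\pZ)$;
\item $\theta(\overline{N_\Gamma})=\overline{N_\Delta}$, and $\theta$ induces an isomorphism $\Gamma^m/N_\Gamma\to\Delta^m/N_\Delta$ of discrete groups.
\end{enumerate}
\end{restatable}

The role of the ideal class group is taken by a set of integral forms. For us, a \emph{$\Q$-variety} is a subset of a complex affine space cut out by rational polynomials. We fix a field embedding $\Q_p\to\C$ for each prime $p$.

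\begin{definition}
Let $W$ be an algebraic representation of $\GL_n$ defined over $\Q$. Two $\Q$-varieties $X,X'\subseteq W$ are \emph{locally equivalent} if for every prime $p$ there is $\gamma_p\in\GL_n(\Z_p)$ with $\gamma_pX=X'$.
\end{definition}

By theorems of Borel \cite{Borel63} and Borel--Serre \cite{BS}, a local equivalence class is a finite union of $\GL_n(\Z)$-orbits. Section~\ref{Sec::Forms} gives an effective version, with no hypothesis on the stabiliser of $X$.

\begin{restatable}{theoremA}{thmForms}\label{Thm::Forms}
Given an algebraic representation $W$ of $\GL_n$ over $\Q$ and a $\Q$-variety $X\subseteq W$, one can compute a finite set $\mathcal{X}$ of $\Q$-varieties, each a $\GL_n(\C)$-translate of $X$, such that every $\Q$-variety locally equivalent to $X$ is a $\GL_n(\Z)$-translate of a member of $\mathcal{X}$.
\end{restatable}

In Section~\ref{Sec::Gps} we attach a variety to each group in the genus, recover the group from the variety up to finitely many computable possibilities, and deduce Theorem~\ref{Thm::Genus}. The idea of reducing the genus to arithmetic finiteness theorems goes back to \cite{PickelNil,GPS}. The algorithmic use of reduction theory goes back to Grunewald and Segal \cite{GS}.

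\section{General Theory}\label{Sec::Gen}
We first state the known results on which we rely, and then prove two local--global lemmas.

\subsection{Polycyclic groups and their closures}
For a $\Q$-variety $Z\subseteq\C^d$ and a subring $R\subseteq\C$, put $Z(R)=Z\cap R^d$ and $Z(\pZ)=\prod_pZ(\Z_p)$. A Zariski closed set is a $\Q$-variety if and only if it is invariant under $\operatorname{Aut}(\C)$. The Zariski closure of a subset of $\Z^d$ is a $\Q$-variety, so it contains the $p$-adic closure of that subset. Hence a subset of $\Z^d$ and its $p$-adic closure have the same Zariski closure. The Zariski closure of a subgroup of $\GL_n(\Z)$ in the matrix space $\operatorname{M}_n(\C)$ is an algebraic group whose elements have determinant $\pm1$.

The following facts are classical; see \cite{SegalBook}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every subgroup $K$ of a virtually polycyclic group $\Gamma$ is closed in the profinite topology. Consequently $\overline K\cong\widehat K$ and $\overline K\cap\Gamma=K$, and profinite completion preserves exact sequences of virtually polycyclic groups. Each $\Gamma^m$ has finite index, and the ring $\Z\Gamma$ is Noetherian.
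\item\label{P2} The virtually polycyclic groups are, up to isomorphism, the virtually solvable subgroups of the groups $\GL_n(\Z)$. Such a subgroup has a torsion-free subgroup of finite index which is triangularisable over $\C$.
\item\label{P3} A virtually solvable subgroup $\Gamma\leq\GL_n(\Z)$ is closed in the congruence topology. Since this also applies to its subgroups of finite index, the map $\hG\to\GL_n(\pZ)$ is injective.
\item\label{P4} A unipotent subgroup $N\leq\GL_n(\Z)$ has unipotent Zariski closure $\bN$, and the index $[\bN(\Z):N]$ is finite.
\end{enumerate}
We shall also need the theorem of Sabbagh and Wilson.
\begin{theorem}[\cite{SW}]\label{Thm::SW}
A finitely generated residually finite group with the same profinite completion as a virtually polycyclic group is virtually polycyclic.
\end{theorem}

\subsection{Known algorithms}
Varieties are specified by equations, and subgroups by generators. We use the following procedures.
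\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The truth of a first-order sentence about the ordered field $\R$, with real algebraic parameters, is decidable \cite{Tarski}. In particular, equations for a $\Q$-variety described by a first-order formula can be found by trying all finite systems in turn.
\item\label{A2} One can compute the Zariski closure of a finitely generated subgroup of $\GL_n(\Q)$ \cite{DJK}.
\item\label{A3} Given a $\Q$-subgroup $\bG\leq\GL_n$, one can compute generators of $\bG\cap\GL_n(\Z)$ \cite[Algorithm B]{GS}.
\item\label{A4} One can compute a finite presentation of a virtually polycyclic subgroup of $\GL_n(\Z)$ on given generators. In a virtually polycyclic group given by a finite presentation, one can decide membership in subgroups, and compute their presentations, indices, normal closures and normalisers \cite{BCRS}.
\end{enumerate}
From \ref{A4} one obtains derived subgroups, the subgroups $\Gamma^m$, and kernels of integral representations. One can also list representatives of the finitely many conjugacy classes of finite subgroups of $\Gamma$, by the usual induction on Hirsch length. Indeed, let $B$ be a non-trivial free abelian normal subgroup. Up to conjugacy, every finite subgroup is a complement to $B$ in the preimage of one of finitely many finite subgroups $\Phi\leq\Gamma/B$. These complements are found by linear algebra over $\Z$, and if any exist then their $B$-conjugacy classes are parametrised by the finite group $H^1(\Phi,B)$.

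The next theorem will be used only at the very end, to prune a finite list.
\begin{theorem}[Segal \cite{Segal90}, {\cite[Theorem 3]{Segal26}}]\label{Thm::Segal}
Given finite presentations of virtually polycyclic groups $\Gamma$ and $\Delta$, one can decide whether $\Gamma\cong\Delta$, and one can decide whether $\hG\cong\hD$.
\end{theorem}

\subsection{Two local--global principles}
The first is the familiar strong approximation property of unipotent groups.

\begin{lemma}\label{Lem::Torsor}
Let $Z$ be a non-empty $\Q$-variety with a simply transitive action of a unipotent $\Q$-group $\bU$, defined over $\Q$. Then $Z(\Z)$ is dense in $Z(\pZ)$. Given equations for $Z$, one can decide whether $Z(\Z)$ is empty, and find a point if it is not.
\end{lemma}
\begin{proof}
The Galois cohomology set $H^1(\Q,\bU)$ is trivial, so $Z$ has a rational point. The orbit map of this point, composed with the exponential map, is a $\Q$-isomorphism from an affine space to $Z$. As $\Q$ is dense in the ring of finite adeles, $Z(\Q)$ is dense in the space of finite adelic points of $Z$. The subset $Z(\pZ)$ is open in that space and meets $Z(\Q)$ in $Z(\Z)$. This proves density.

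Now take equations for $Z$ with integer coefficients. If they are solvable modulo every positive integer, then $Z(\pZ)\neq\emptyset$ by compactness, so $Z(\Z)\neq\emptyset$. Hence a parallel search for an integral solution and for a modulus admitting no solution terminates.
\end{proof}

The second principle replaces the support problem used in \cite{Wykowski}. It is a multiplicative analogue of Stoll's theorem on finite subschemes of abelian varieties \cite{Stoll}, and we use the same Kummer-theoretic method. Let $F$ be a number field and let $U=\cO_F^\times$. For each non-zero prime $\fp$ of $\cO_F$, the inclusion of $U$ in the unit group of the completion $\cO_\fp$ extends to a continuous homomorphism $\widehat U\to\cO_\fp^\times$, which we write as $x\mapsto x_\fp$.

\begin{lemma}\label{Lem::Units}
Let $x\in\widehat U$ and $u_1,\dots,u_r\in U$. If $x_\fp\in\{u_1,\dots,u_r\}$ for every $\fp$, then $x\in\{u_1,\dots,u_r\}$.
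\end{lemma}
\begin{proof}
Suppose that $y_i=xu_i^{-1}\neq1$ for all $i$. We shall find a prime $\fp$ with $(y_i)_\fp\neq1$ for all $i$. Let $\mu$ be the group of roots of unity in $F$ and let $w=|\mu|$. As $\widehat U\cong\mu\times\pZ^s$ for some $s$, any $y_i$ of finite order lies in $\mu$, and is therefore non-trivial at every prime. Let $I$ be the set of remaining indices. Choose $q\geq1$ such that, for each $i\in I$, the image of $y_i$ in $\widehat U/\widehat U^q=U/U^q$ has order greater than $rw$. Represent this image by $z_i\in U$.

Put $E=F(\mu_q)$. The group $U/U^q$ embeds in $F^\times/F^{\times q}$, and the kernel of
\[
F^\times/F^{\times q}\longrightarrow E^\times/E^{\times q}
\]
is $H^1(\operatorname{Gal}(E/F),\mu_q)$. This kernel is annihilated by $q$. By Sah's lemma, it is also annihilated by $t-1$ for every $t$ in the abelian group $\operatorname{Gal}(E/F)\leq(\Z/q)^\times$. The greatest common divisor of these integers is $|\mu_q\cap F|$, which divides $w$. It follows that $z_i$ has order greater than $r$ in $E^\times/E^{\times q}$, that is,
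\[
[E(z_i^{1/q}):E]>r\qquad(i\in I).
\]
By Chebotarev's theorem, the primes of $E$ which split completely in any one of these extensions have density less than $1/r$. Thus some prime $\mathfrak P$ of $E$ splits completely in none of them, and no $z_i$ is a $q$-th power in $E_{\mathfrak P}$. Let $\fp$ be the prime of $F$ below $\mathfrak P$. Since $(y_i)_\fp\in z_i\cO_\fp^{\times q}$, we have $(y_i)_\fp\neq1$ for all $i\in I$. This contradicts the hypothesis on $x_\fp$.
\end{proof}

\section{Profinite Invariants}\label{Sec::PI}
In this section we prove Theorem~\ref{Thm::Linear}. A \emph{lattice} for a group is a module whose additive group is free abelian of finite rank. We write $P_\tf$ for the quotient of an abelian group $P$ by its torsion subgroup. The \emph{weights} of a triangularisable complex representation are the characters occurring as its composition factors, and the weights of a lattice are those of its complexification.

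We start with a counterpart for lattices of the result on annihilators and completions in \cite[Section 3]{Wykowski}.

\begin{lemma}\label{Lem::Ann}
Let $K$ be a virtually polycyclic group, $P$ a $K$-lattice and $c\geq1$. Put $\Omega=\Z K$ and $\widehat\Omega=\pZ[[\widehat K]]$, and let $\fa=\Ann_\Omega(P)$ and $\fb=\Ann_{\widehat\Omega}(\widehat P)$. Then $\Omega/\fa^c$ has finitely generated additive group, and there is a natural isomorphism
\[
(\Omega/\fa^c)\otimes\pZ\cong\widehat\Omega/\overline{\fb^c}.
\]
Moreover, the $K$-lattice $(\Omega/\fa^c)_\tf$ can be computed from $K$, $P$ and $c$.
\end{lemma}
\begin{proof}
The ring $\Omega/\fa$ embeds in $\End_\Z(P)$. Each $\fa^i/\fa^{i+1}$ is a finitely generated module over this ring, since $\Omega$ is Noetherian. Hence $\Omega/\fa^c$ is additively finitely generated.

The ring $\widehat\Omega$ is the profinite completion of $\Omega$. So for any two-sided ideal $J$, the ring $\widehat\Omega/\overline J$ is the profinite completion of $\Omega/J$. This is $(\Omega/J)\otimes\pZ$ whenever $\Omega/J$ is additively finitely generated. Tensoring the embedding $\Omega/\fa\to\End_\Z(P)$ with the flat $\Z$-module $\pZ$ therefore gives an embedding $\widehat\Omega/\overline\fa\to\End_{\pZ}(\widehat P)$. Thus $\overline\fa=\fb$. By continuity of multiplication $\overline{\fa^c}=\overline{\fb^c}$, and the isomorphism follows.

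For the last assertion, let $S$ be a finite symmetric generating set of $K$. Compute the additive span in $\End_\Z(P)$ of the words of length at most $t$, for $t=0,1,\dots$, until two consecutive spans agree. This yields elements $b_1,\dots,b_r\in\Omega$ which map to a basis of $\Omega/\fa$. From each of the elements $1$ and $sb_i$, with $s\in S$, subtract the integral combination of the $b_j$ to which it is congruent modulo $\fa$. Call the resulting finite set $T\subseteq\fa$. Then $\sum_j\Z b_j+\Omega T$ is a left ideal containing $1$, which forces $\Omega T=\fa$. Since $\fa$ is two-sided, the $c$-fold products of elements of $T$ generate $\fa^c$ as a left ideal.

We thus have a finite presentation of the module $\Omega/\fa^c$. Enumerate all actions of $K$ on finitely generated abelian groups; each comes with an evident finite module presentation. Isomorphism of finitely presented $\Omega$-modules is recursively enumerable, so a search finds one of these modules which is isomorphic to $\Omega/\fa^c$. It remains to factor out its torsion.
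\end{proof}

We apply the lemma to a conjugacy module. Constructing representations of polycyclic groups from powers of ideals is an idea of Swan \cite{Swan}. What matters here is that the construction depends on nothing but two integers.

\begin{definition}\label{Def::Lattice}
Fix $m,c\geq1$. For a virtually polycyclic group $\Gamma$, put $\Gamma_0=\Gamma^m$ and
\[
M_\Gamma=\Z\oplus(\Gamma_0'/\Gamma_0'')_\tf,
\]
where $\Gamma$ acts trivially on the first summand and by conjugation on the second. Define
\[
\fa_\Gamma=\Ann_{\Z\Gamma_0}(M_\Gamma^{\otimes c}),\qquad
R_\Gamma=(\Z\Gamma_0/\fa_\Gamma^c)_\tf,\qquad
L_\Gamma=\Z\Gamma\otimes_{\Z\Gamma_0}R_\Gamma.
\]
Finally, let $N_\Gamma$ be the set of elements of $\Gamma_0$ which act unipotently on $M_\Gamma$.
\end{definition}

By Lemma~\ref{Lem::Ann}, $L_\Gamma$ is a $\Gamma$-lattice. It is non-zero because the augmentation map factors through $R_\Gamma$. The group $\Gamma_0$ acts on $M_\Gamma$ through its abelianisation, so $N_\Gamma$ is the common kernel of the weights of $\Gamma_0$ on $M_\Gamma$. It is normal in $\Gamma$, as $M_\Gamma$ is a $\Gamma$-module. If $g\in N_\Gamma$, then a power of $g-1$ lies in $\fa_\Gamma$, so $g$ is unipotent on $R_\Gamma$. By normality, $N_\Gamma$ acts unipotently on $L_\Gamma$.

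\begin{lemma}\label{Lem::Faithful}
For every virtually polycyclic group $\Gamma$ there exist $m,c\geq1$ such that $\Gamma$ acts faithfully on $L_\Gamma$.
\end{lemma}
\begin{proof}
By \ref{P2}, we may choose $m$ so that $\Gamma_0$ is torsion-free and has a faithful triangularisable complex representation $V$. Let $\Xi$ be the group of characters of $\Gamma_0$ generated by the weights of $M_\Gamma$.

If $\psi$ is a non-trivial character of $\Gamma_0$, then $H^1(\Gamma_0/\Gamma_0',\C_\psi)=0$. By inflation--restriction, $H^1(\Gamma_0,\C_\psi)$ embeds in $\operatorname{Hom}_{\Gamma_0}(\Gamma_0'/\Gamma_0'',\C_\psi)$, so it vanishes unless $\psi\in\Xi$. Thus there are no non-split extensions between characters in different cosets of $\Xi$. It follows that $V=\bigoplus_jV_j$, where the weights of each $V_j$ lie in a single coset $\chi_j\Xi$. Set
\[
V'=V_*\oplus\bigoplus_j(V_j\otimes\chi_j^{-1}),
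\]
where $V_*$ is a faithful unipotent representation of $(\Gamma_0/\Gamma_0')_\tf$. All weights of $V'$ lie in $\Xi$. Twisting by characters does not change the action of $\Gamma_0'$, so the kernel of $V'$ meets $\Gamma_0'$ trivially. Because of the summand $V_*$, this kernel then embeds in the torsion subgroup of $\Gamma_0/\Gamma_0'$. As $\Gamma_0$ is torsion-free, $V'$ is faithful.

The product of the weights of $M_\Gamma$, with multiplicities, is the determinant and so has trivial square. Hence these weights generate $\Xi$ as a monoid. They include the trivial character, so the sets of weights of $M_\Gamma^{\otimes c}$ increase with $c$ and exhaust $\Xi$. Choose $c\geq\dim V'$ such that every weight of $V'$ is a weight of $M_\Gamma^{\otimes c}$. Then $\fa_\Gamma$ annihilates each composition factor of $V'$, so $\fa_\Gamma^c$ annihilates $V'$. The map $\Z\Gamma_0\to\End_\C(V')$ therefore factors through the ring $R_\Gamma$. Consequently $\Gamma_0$ acts faithfully on $R_\Gamma$, and $\Gamma$ acts faithfully on the induced lattice $L_\Gamma$.
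\end{proof}

In the next two propositions, $\Gamma$ and $\Delta$ are virtually polycyclic, $\theta\colon\hG\to\hD$ is an isomorphism, and Definition~\ref{Def::Lattice} is applied to both groups with the same $m$ and $c$. A map $f$ of modules is called \emph{$\theta$-twisted} if $f(z\cdot x)=\theta(z)\cdot f(x)$ for all $z$ and $x$.

\begin{proposition}\label{Prop::Twisted}
There are $\theta$-twisted $\pZ$-linear isomorphisms $\widehat{M_\Gamma}\to\widehat{M_\Delta}$ and $\widehat{L_\Gamma}\to\widehat{L_\Delta}$.
\end{proposition}
\begin{proof}
The group $\overline{\Gamma_0}$ is the closed subgroup of $\hG$ generated by all $m$-th powers, and $\overline{\Gamma_0'}$ and $\overline{\Gamma_0''}$ are its first two closed derived subgroups. So $\theta$ carries these three groups to the corresponding subgroups of $\hD$. By \ref{P1},
\[
\widehat{M_\Gamma}=\pZ\oplus\big(\overline{\Gamma_0'}/\overline{\Gamma_0''}\big)_\tf,
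\]
and likewise for $\Delta$. This gives the first isomorphism.

Its $c$-th tensor power over $\pZ$ is again $\theta$-twisted. Hence the ring isomorphism $\pZ[[\overline{\Gamma_0}]]\to\pZ[[\overline{\Delta_0}]]$ induced by $\theta$ carries the annihilator of $\widehat{M_\Gamma}^{\otimes c}$ onto that of $\widehat{M_\Delta}^{\otimes c}$. By Lemma~\ref{Lem::Ann}, it descends to a $\theta$-twisted isomorphism $\widehat{R_\Gamma}\to\widehat{R_\Delta}$. Finally, $\hG/\overline{\Gamma_0}=\Gamma/\Gamma_0$, so $\widehat{L_\Gamma}$ is the $\hG$-module induced from the $\overline{\Gamma_0}$-module $\widehat{R_\Gamma}$. The same holds for $\Delta$, and the second isomorphism follows.
\end{proof}

The map $\theta$ need not carry any non-trivial element of $\Gamma$ into $\Delta$. Modulo the unipotent subgroups, however, it does respect the discrete groups $\Gamma_0$ and $\Delta_0$.

\begin{proposition}\label{Prop::Discrete}
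We have $\theta(\overline{N_\Gamma})=\overline{N_\Delta}$, and the induced isomorphism $\overline{\Gamma_0}/\overline{N_\Gamma}\to\overline{\Delta_0}/\overline{N_\Delta}$ carries $\Gamma_0/N_\Gamma$ onto $\Delta_0/N_\Delta$.
\end{proposition}
\begin{proof}
Choose a number field $F$ containing the values of the weights of $\Gamma_0$ on $M_\Gamma$ and of $\Delta_0$ on $M_\Delta$. These values are eigenvalues of invertible integer matrices, so they lie in $U=\cO_F^\times$. The weights of $M_\Delta$ define a homomorphism
\[
\chi=(\chi_1,\dots,\chi_d)\colon\Delta_0\to U^d
\]
with kernel $N_\Delta$. By \ref{P1}, its completion $\widehat\chi\colon\overline{\Delta_0}\to\widehat U^d$ satisfies
\begin{equation}\label{Eq::Chi}
\operatorname{Ker}(\widehat\chi)=\overline{N_\Delta}\qquad\text{and}\qquad
\operatorname{Im}(\widehat\chi)\cap U^d=\chi(\Delta_0).
\end{equation}
Since $\Delta_0$ acts by commuting matrices, each $\chi_i$ has a non-zero eigenvector $e_i\in M_\Delta\otimes\cO_F$. By continuity, $z\cdot e_i=\widehat\chi_i(z)_\fp\,e_i$ in $M_\Delta\otimes\cO_\fp$ for every $z\in\overline{\Delta_0}$ and every $\fp$.

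Let $g\in\Gamma_0$, and let $f\in\Z[t]$ be its characteristic polynomial on $M_\Gamma$. All roots of $f$ lie in $U$. By Proposition~\ref{Prop::Twisted}, $f(\theta(g))$ annihilates $\widehat{M_\Delta}$. Applying it to $e_i$ shows that $\widehat\chi_i(\theta(g))_\fp$ is a root of $f$ for every $\fp$. By Lemma~\ref{Lem::Units}, the element $\widehat\chi_i(\theta(g))$ is itself one of the roots of $f$ in $U$. Now \eqref{Eq::Chi} gives $\theta(g)\in\Delta_0\overline{N_\Delta}$. If $g\in N_\Gamma$, then $1$ is the only root of $f$, so $\theta(g)\in\overline{N_\Delta}$.

We have shown that $\theta(\Gamma_0)\subseteq\Delta_0\overline{N_\Delta}$ and $\theta(\overline{N_\Gamma})\subseteq\overline{N_\Delta}$. The same argument applies to $\theta^{-1}$, and the proposition follows.
\end{proof}

\thmLinear*
\begin{proof}
For each pair $(m,c)$ in turn, compute $M_\Gamma$ using \ref{A4}, then $L_\Gamma$ using Lemma~\ref{Lem::Ann}, and then the kernel of the action of $\Gamma$ on $L_\Gamma$. By Lemma~\ref{Lem::Faithful}, we reach a pair for which this kernel is trivial. A basis of $L_\Gamma$ gives an embedding $\Gamma\leq\GL_n(\Z)$ in which $N_\Gamma$ is unipotent.

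To compute $N_\Gamma$, let $\Lambda$ be the commutative subring of $\End_\Z(M_\Gamma)$ generated by the image of $\Gamma_0$. Its nilradical $\mathfrak n$ is the radical of the trace form, and so is computable. The group $N_\Gamma$ is the kernel of the action of $\Gamma_0$ on the lattice $\Lambda/\mathfrak n$.

Now let $\theta\colon\hG\to\hD$ be given. By Proposition~\ref{Prop::Twisted}, $L_\Delta$ also has rank $n$. After choosing a basis of $L_\Delta$, the twisted isomorphism becomes a matrix $\gamma\in\GL_n(\pZ)$ which conjugates the action of each $z\in\hG$ to the action of $\theta(z)$. The action of $\hG$ is faithful by \ref{P3}. Hence so is that of $\hD$, and in particular that of $\Delta$. This proves (1), and (2) is Proposition~\ref{Prop::Discrete}.
\end{proof}

\section{Integral Forms}\label{Sec::Forms}
In this section we prove Theorem~\ref{Thm::Forms}. We shall show that all varieties locally equivalent to $X$ arise from integral points on one closed orbit, where reduction theory provides a bound.

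Call a representation $\GL_n\to\GL_d$ \emph{standard} if its matrix entries lie in $\Z[x_{ij},\det^{-1}]$ and it sends diagonal matrices to diagonal matrices. Every algebraic representation over $\Q$ is standard in some rational basis. To see this, embed it in a sum of mixed tensor powers of $\Q^n$ and intersect with the obvious lattice; the intersection is saturated and is the direct sum of its weight components. Reductive groups are allowed to be disconnected. We use the following classical results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} A linear algebraic $\Q$-group is the semidirect product of its unipotent radical and a reductive $\Q$-subgroup \cite{Mostow}.
\item\label{R2} A $\Q$-subgroup of $\GL_n$ is reductive if and only if it is the stabiliser of a rational vector with closed orbit in some representation over $\Q$ \cite[\S3]{BHC}.
\item\label{R3} If $Y$ is such a closed orbit, then $Y(\R)$ is a finite union of closed $\GL_n(\R)$-orbits. Each of them contains a point whose stabiliser in $\GL_n(\R)$ is invariant under transposition \cite[\S\S1--2]{BHC}.
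\item\label{R4} We have $\GL_n(\R)=\operatorname{O}(n)\,\mathcal A\,\mathcal U\,\GL_n(\Z)$. Here $\mathcal A$ consists of the positive diagonal matrices with $a_i\leq2a_{i+1}$ for all $i$, and $\mathcal U$ consists of the upper unitriangular matrices with entries in $[-1,1]$ \cite[\S1]{Borel69}.
\end{enumerate}

The boundedness argument in the next proof is that of Borel and Harish-Chandra \cite[\S5]{BHC}. We give it in full because we need it to apply to a semialgebraic set, and not only to integral points.

\begin{proposition}\label{Prop::Closed}
Given a standard representation of $\GL_n$ on $\C^d$ and a vector $v\in\Z^d$ with closed orbit $Y=\GL_n(\C)v$, one can compute a finite subset of $Y(\Z)$ which meets every $\GL_n(\Z)$-orbit in $Y(\Z)$.
\end{proposition}
\begin{proof}
By \ref{R3}, there are points $w_1,\dots,w_s\in Y(\R)$ whose real orbits cover $Y(\R)$ and whose real stabilisers are invariant under transposition. For fixed $s$ this is a first-order condition. So the $w_i$ may be chosen with real algebraic coordinates, and we can find them by a search using \ref{A1}. Let $B$ be the set of $y\in\R^d$ such that:
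\begin{enumerate}[(i)]
\item each coordinate of $y$ is zero or has absolute value at least $1$;
\item $kau\cdot y\in\{w_1,\dots,w_s\}$ for some $k\in\operatorname{O}(n)$, $a\in\mathcal A$ and $u\in\mathcal U$.
\end{enumerate}
By \ref{R4}, every $\GL_n(\Z)$-orbit in $Y(\Z)$ meets $B$.

We claim that $B$ is bounded. Fix $w=w_i$ and consider the points $y=u^{-1}a^{-1}k^{-1}w$ which satisfy (i). All bounds below are independent of $k$, $a$ and $u$. By the definition of $\mathcal A$ and $\mathcal U$, the matrices $aua^{-1}$ and $a^2ua^{-2}$ stay in a compact set of unitriangular matrices. Hence
\[
ay=(aua^{-1})^{-1}k^{-1}w
\]
is bounded, say by $C$ in the maximum norm. The matrix $a$ multiplies the $j$-th coordinate by a positive scalar $\lambda_j(a)$. If $y_j\neq0$, then (i) gives $\lambda_j(a)\leq C$. So $a^2y$ has norm at most $C^2$, and therefore
\[
ak^{-1}w=(a^2ua^{-2})\,a^2y
\]
is bounded too.

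Let $H$ be the stabiliser of $w$ in $\GL_n(\R)$. The real orbit of $w$ is closed, so the orbit map $\GL_n(\R)/H\to\R^d$ is proper. Thus $ak^{-1}=\omega h$, where $h\in H$ and $\omega$ lies in a fixed compact subset of $\GL_n(\R)$. Apply the inverse transpose automorphism $g\mapsto g^*$. It inverts $a$, fixes $k$ and preserves $H$, so $a^{-1}k^{-1}=\omega^*h^*$ with $h^*\in H$. We conclude that $y=u^{-1}\omega^*w$ is bounded, which proves the claim.

For each integer $t$, the statement $B\subseteq[-t,t]^d$ is decidable by \ref{A1}. Find a value of $t$ for which it holds, and return $Y(\Z)\cap[-t,t]^d$.
\end{proof}

\thmForms*
\begin{proof}
Let $\bS=\{g\in\GL_n(\C):gX=X\}$, which is an algebraic $\Q$-group. By \ref{R1} and \ref{R2}, there exist a standard representation on some $\C^d$, a vector $v\in\Z^d$ with closed orbit $Y$, and a unipotent normal $\Q$-subgroup $\bU\trianglelefteq\bS$, such that
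\begin{equation}\label{Eq::Levi}
\bS=\bU\rtimes\Stab(v).
\end{equation}
An orbit is Zariski closed if and only if it is closed in the Euclidean topology. So, for a given representation, vector and system of equations, all of these requirements are first-order statements over $\R$. We can therefore find such data by a search using \ref{A1}. The group $\Stab(v)$ is reductive by \ref{R2}, so $\bU$ is the unipotent radical of $\bS$.

For $y=gv\in Y$, put $X_y=gX$. This is well defined because $\Stab(v)\leq\bS$. We have
\begin{equation}\label{Eq::Equivariant}
X_{hy}=hX_y\quad(h\in\GL_n(\C)),\qquad
X_{\sigma(y)}=\sigma(X_y)\quad(\sigma\in\operatorname{Aut}(\C)).
\end{equation}
In particular, $X_y$ is a $\Q$-variety whenever $y$ is rational, and its equations are computable by \ref{A1}. Let $\mathcal X$ consist of the varieties $X_y$, where $y$ runs through the finite set given by Proposition~\ref{Prop::Closed}.

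Suppose that $X'$ is locally equivalent to $X$, say $X'=\gamma_pX$ with $\gamma_p\in\GL_n(\Z_p)$. By \eqref{Eq::Equivariant}, it suffices to find an integral point of
\[
Z=\{y\in Y:X_y=X'\}.
\]
Choose any $g\in\GL_n(\C)$ with $gX=X'$. The group $\bU'=g\bU g^{-1}$ is the unipotent radical of the stabiliser of $X'$, so it is defined over $\Q$. By \eqref{Eq::Levi},
\[
Z=g\bS v=g\bU v=\bU'gv,
\]
and $\bU'$ acts simply transitively on $Z$. Orbits of unipotent groups on affine varieties are closed, and $Z$ is invariant under $\operatorname{Aut}(\C)$ by \eqref{Eq::Equivariant}. Thus $Z$ is a $\Q$-variety. Since the representation is standard, $\gamma_pv\in Z(\Z_p)$ for every $p$. Lemma~\ref{Lem::Torsor} now shows that $Z(\Z)\neq\emptyset$, as required.
\end{proof}

\section{Applications to the profinite genus of groups}\label{Sec::Gps}
We now combine Theorems~\ref{Thm::Linear} and~\ref{Thm::Forms}. It is not enough to apply the latter to the Zariski closure of $\Gamma$, because $\Gamma$ may have infinite index in the integral points of its closure. We therefore also record the closures of finitely many cosets of $N_\Gamma$. Part (2) of Theorem~\ref{Thm::Linear} ensures that these cosets have counterparts in every group of the genus.

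\thmGenus*
\begin{proof}
Compute $\Gamma\leq\GL_n(\Z)$, $m$ and $N_\Gamma$ as in Theorem~\ref{Thm::Linear}. Choose generators $g_1,\dots,g_k$ of $\Gamma^m$ and put $g_0=1$. Using \ref{A2}, compute the Zariski closures $\bG_\Gamma$ of $\Gamma$ and $\bN_\Gamma$ of $N_\Gamma$. Using \ref{A3} and \ref{A4}, compute
\[
\ell=[\bN_\Gamma(\Z):N_\Gamma],
\]
which is finite by \ref{P4}. Let $\GL_n$ act on $W=\operatorname{M}_n(\C)^{k+2}$ by simultaneous conjugation, and put
\[
X_\Gamma=\bG_\Gamma\times g_0\bN_\Gamma\times\dots\times g_k\bN_\Gamma\subseteq W.
\]
Let $\mathcal X$ be the finite set which Theorem~\ref{Thm::Forms} produces from $X_\Gamma$.

Now let $\Delta$ be any finitely generated residually finite group with an isomorphism $\theta\colon\hG\to\hD$. It is virtually polycyclic by Theorem~\ref{Thm::SW}. Take $\Delta\leq\GL_n(\Z)$, $N_\Delta$ and $\gamma=(\gamma_p)_p$ as in Theorem~\ref{Thm::Linear}. By part (1) of that theorem, closures in $\hG$ and $\hD$ may be identified with closures in $\GL_n(\pZ)$. By part (2), there are elements $h_0=1,h_1,\dots,h_k$ of $\Delta^m$ such that
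\begin{equation}\label{Eq::Cosets}
\gamma\,\overline{g_jN_\Gamma}\,\gamma^{-1}=\overline{h_jN_\Delta}\quad(0\leq j\leq k),
\qquad\Delta^m=\langle h_1,\dots,h_k\rangle N_\Delta.
\end{equation}
Write $\bG_\Delta$ and $\bN_\Delta$ for the Zariski closures of $\Delta$ and $N_\Delta$, and put
\[
X_\Delta=\bG_\Delta\times h_0\bN_\Delta\times\dots\times h_k\bN_\Delta.
\]
We locate $\Delta$ in three steps.

\textbf{Step I.} \textit{After conjugating $\Delta$ in $\GL_n(\Z)$, we have $X_\Delta\in\mathcal X$.}

By compactness, the closure in $\GL_n(\pZ)$ of a set of integer matrices projects onto its closure in $\GL_n(\Z_p)$. Hence $\gamma_p$ conjugates the $p$-adic closure of $\Gamma$ to that of $\Delta$. By \eqref{Eq::Cosets}, it also conjugates the $p$-adic closure of $g_jN_\Gamma$ to that of $h_jN_\Delta$. Passing to Zariski closures gives $\gamma_p\cdot X_\Gamma=X_\Delta$ for every $p$. So $X_\Delta$ is a $\Q$-variety locally equivalent to $X_\Gamma$, and Theorem~\ref{Thm::Forms} applies. We replace $\Delta$ by the appropriate conjugate, and modify $\gamma$, $N_\Delta$ and the $h_j$ accordingly.

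\textbf{Step II.} \textit{Let $K_\Delta$ be the group generated by the integral points of the varieties $h_0\bN_\Delta,\dots,h_k\bN_\Delta$. Then $\Delta^m$ is a subgroup of index at most $\ell$ in $K_\Delta$.}

The set of integral points of $h_j\bN_\Delta$ is $h_j\bN_\Delta(\Z)$, and $\Delta^m$ normalises $\bN_\Delta(\Z)$. So \eqref{Eq::Cosets} gives $K_\Delta=\Delta^m\bN_\Delta(\Z)$. We then have
\begin{align*}
[K_\Delta:\Delta^m]&\leq[\bN_\Delta(\Z):N_\Delta]\\
&\leq[\bN_\Delta(\pZ):\overline{N_\Delta}]\\
&=[\bN_\Gamma(\pZ):\overline{N_\Gamma}]\\
&\leq[\bN_\Gamma(\Z):N_\Gamma]=\ell.
\end{align*}
The first line holds because $N_\Delta\leq\Delta^m$. The second holds because $\overline{N_\Delta}\cap\GL_n(\Z)=N_\Delta$, by \ref{P3}. The third is given by conjugation by $\gamma$. The fourth holds because $\bN_\Gamma(\Z)$ is dense in $\bN_\Gamma(\pZ)$, by Lemma~\ref{Lem::Torsor}.

\textbf{Step III.} \textit{From $\mathcal X$ and $\ell$ alone, one can compute a finite list $\mathcal L$ of presentations of virtually polycyclic groups, one of which is isomorphic to $\Delta$.}

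Each $X'\in\mathcal X$ is a $\Q$-variety conjugate to $X_\Gamma$ over $\C$. It therefore has the form
\[
X'=\bG\times Z_0\times\dots\times Z_k,
\]
where $\bG$ is a virtually solvable group of matrices of determinant $\pm1$, the factor $Z_0$ is a unipotent subgroup of $\bG$, and each $Z_j$ is a coset of $Z_0$ in $\bG$. The factors are projections of $X'$, so they are $\Q$-varieties whose equations we can compute. For each $X'$, do the following.
\begin{enumerate}[(a)]
\item Using Lemma~\ref{Lem::Torsor}, decide whether every $Z_j$ has an integral point. If not, discard $X'$. Otherwise choose $z_j\in Z_j(\Z)$ for each $j$.
\item Using \ref{A3} and \ref{A4}, compute presentations of $A=\bG(\Z)$ and of its subgroup $K=\langle Z_0(\Z),z_1,\dots,z_k\rangle$. Both groups are virtually polycyclic by \ref{P2}.
\item List the finitely many subgroups $D\leq K$ of index at most $\ell$.
\item For each $D$, compute its normaliser $\operatorname{N}_A(D)$ and representatives of the conjugacy classes of finite subgroups of $\operatorname{N}_A(D)/D$. Add presentations of their preimages in $A$ to $\mathcal L$.
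\end{enumerate}
This procedure terminates for every $X'\in\mathcal X$, whether or not $X'$ comes from a group in the genus. It produces finitely many virtually polycyclic groups.

By Step I, one of the varieties treated is $X'=X_\Delta$. It is not discarded in (a), since $h_j\in Z_j(\Z)$. In (b) we have $\Delta\leq A$ and $K=K_\Delta$. By Step II, the group $D=\Delta^m$ occurs in (c). Finally, $\Delta/\Delta^m$ is a finite subgroup of $\operatorname{N}_A(D)/D$, so a conjugate of $\Delta$ is added to $\mathcal L$ in (d).

\textbf{Conclusion.} \textit{The genus $\mathcal G(\Gamma)$ can be computed.}

The list $\mathcal L$ was constructed from $\Gamma$ alone, and $\Delta$ was an arbitrary group in the genus. Hence $\mathcal L$ represents every class in $\mathcal G(\Gamma)$. Using Theorem~\ref{Thm::Segal}, delete the members whose profinite completion is not isomorphic to $\hG$, and then keep one member of each remaining isomorphism class. The surviving groups are virtually polycyclic, hence finitely generated and residually finite. They therefore represent each class of $\mathcal G(\Gamma)$ exactly once.
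\end{proof}

The group $\Gamma$ is rigid precisely when the resulting list has one entry, which gives the corollary.

\corRigid*

\end{document}
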